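\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hh}{\hat h}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Uniform bounds for elliptic $k$-curves]{Uniform bounds for the degree and the field of definition of elliptic $k$-curves}
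\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Qbar$ be an elliptic curve without complex multiplication, and let $k$ be the smallest field such that $E$ is isogenous to all its conjugates over $k$. Elkies attached to $E$ a squarefree integer, its degree, and conjectured that it is bounded in terms of $k$. We prove this, with a polynomial bound, whenever $k$ contains a cyclic extension of $\Q$ of degree at least $3$. When $k$ contains an imaginary quadratic field, we bound the degree up to a single prime factor. We give two applications. First, in both cases $E$ is isogenous to a curve defined over an extension of $k$ of bounded degree, which makes a theorem of Ribet and Elkies uniform. Second, Elkies' conjecture over any abelian field of odd degree is equivalent to the conjecture over $\Q$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

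Let $k$ be a number field. If an abelian variety over $k$ is $\Qbar$-isogenous to a power $E^g$ of an elliptic curve, then $E$ is isogenous to all its conjugates over $k$, and one would like to know how small a field suffices to define $E$ up to isogeny. When $E$ has complex multiplication (CM) by a subfield of $k$, Fit\'e and Guitart \cite{FG18} showed that an abelian extension of $k$ of exponent dividing $g$ is enough. Their finiteness theorem for Sato--Tate groups of abelian surfaces comes from a bound on the degree of that extension.

Suppose from now on that $E$ has no CM. It is called a \emph{$k$-curve} if it is isogenous to all its conjugates over $k$. By a theorem of Ribet \cite{Rib94} and Elkies \cite{Elk04}, which was the model for \cite{FG18}, every $k$-curve is isogenous to a curve defined over a polyquadratic extension of $k$. This controls the exponent of the extension, but not its degree.

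\begin{question}\label{question: field}
Can the degree of this polyquadratic extension be bounded in terms of $k$ alone?
\end{question}

Elkies' proof attaches to $E$ a squarefree integer $N=N_k(E)$, called its \emph{degree}, and a $k$-rational point on the quotient $X_0^*(N)$ of $X_0(N)$ by all its Atkin--Lehner involutions (see \S\ref{section: kcurves}). The polyquadratic extension has degree at most $2^{\omega(N)}$, where $\omega(N)$ is the number of prime factors of $N$. Thus Question~\ref{question: field} would be settled by a positive answer to the next question. Such an answer was conjectured in \cite{Elk04}.

\begin{question}\label{question: degree}
Is the degree of a $k$-curve without CM bounded in terms of $k$?
\end{question}

We know of no number field for which either question has been answered. The theorems of Mazur \cite{Maz78}, Momose \cite{Mom95}, and Larson--Vaintrob \cite{LV14} concern isogenies over a fixed field. So do those of Ellenberg \cite{Ell04} and Le Fourn \cite{LF16} on $\Q$-curves. Here the isogenies are defined over a field that varies with $E$, and whose degree is one of the unknowns. Bilu, Parent, and Rebolledo \cite{BPR13} determined the rational points of $X_0^+(p^r)$ for $r>1$ and large $p$, but they rely on Runge's method, which is not available on a curve with one cusp such as $X_0^*(N)$. Quadratic Chabauty \cite{DLF21} treats one level at a time.

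Every $\Q$-curve is a $k$-curve, so it is natural to sort curves by the \emph{smallest} field $k_E$ for which $E$ is a $k_E$-curve. We write $N_E$ for the degree of $E$ over $k_E$. In this article we answer both questions when $k_E$ has a suitable abelian subfield.

\textbf{Main results.} The following theorem is proved in \S\ref{section: bounded}. It is unconditional, and it makes no assumption on the reduction of $E$ or on its field of definition.

\begin{theorem}\label{theorem: main}
There is an absolute constant $A$ with the following property. Let $E/\Qbar$ be an elliptic curve without CM, and put $d=[k_E:\Q]$. Let $F\subseteq k_E$ be a nontrivial cyclic extension of $\Q$, of conductor $m$, and put $B=(dm)^A$.
\begin{enumerate}[i)]
\item If $[F:\Q]\geq 3$, then $N_E\leq B$.
\item If $F$ is imaginary quadratic, then either $N_E\leq B$, or $N_E=N_0p$ with $N_0\leq B$ and $p$ a prime inert in $F$.
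\item If $F$ is real quadratic, then either $N_E\leq B$, or no prime factor of $N_E$ is inert in $F$.
\end{enumerate}
\end{theorem}

The first application concerns Question~\ref{question: field}.

\begin{corollary}\label{corollary: field}
In cases i) and ii), $E$ is isogenous to a curve defined over a polyquadratic extension of $k_E$ of degree $g\ll_\varepsilon(dm)^\varepsilon$. In particular, $E^g$ is $\Qbar$-isogenous to an abelian variety defined over $k_E$.
\end{corollary}

The second shows that, for a large class of fields, only $\Q$-curves can violate Elkies' conjecture.

\begin{corollary}\label{corollary: odd}
Let $k/\Q$ be a Galois extension of odd degree with abelian, or more generally nilpotent, Galois group. Then the $k$-curves without CM that are not $\Q$-curves have bounded degree, and all but finitely many of their isogeny classes come from curves $X_0^*(N)$ of genus at most $1$. Moreover, Question~\ref{question: degree} has the same answer for $k$ as for $\Q$.
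\end{corollary}

We prove nothing about $\Q$-curves themselves, for which both questions remain open. Remark~\ref{remark: limits} explains the obstacle.

Let us outline the proof. The conjugates of the point of $X_0^*(N)$ attached to $E$, weighted by a character $\chi$ of $\Gal(F/\Q)$, form a divisor $D$. By Kato's theorem \cite{Kat04}, the class of $D$ involves only eigenforms whose central $L$-value twisted by $\chi$ vanishes. The use of quotients of rank zero goes back to Mazur \cite{Maz78} and Merel \cite{Mer96} (see \cite{Yap26} for a recent new approach). It is usually combined with a formal immersion at a cusp, but our point need not reduce to the cusp at any prime. We use N\'eron--Tate heights instead.

In \S\ref{section: heights} we show that the height pairing of two distinct points of $X_0^*(N)$ is negative, up to an error of relative size about $1/N$. This is a version of Mumford's gap principle \cite{Mum65} that is uniform in $N$. The computation is in the tradition of Gross--Zagier \cite{GZ86}, Michel--Ullmo \cite{MU98}, and Parent \cite{Par18}, who used heights and the winding quotient to bound the heights of quadratic points on $X_0(p)$. Next, the Fricke involution yields linear relations with \emph{positive} coefficients among the Hecke correspondences of $X_0^*(N)$. These turn the one-sided inequality into a bound on absolute values along Hecke orbits. That bound is strong enough to show that the twisted central values, averaged against the spectral measure of $D$, cannot all vanish.

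\textbf{Notations and terminology.} We regard $\Qbar$ as a subfield of $\C$, write $G_k=\Gal(\Qbar/k)$, and identify primitive Dirichlet characters with characters of $G_\Q$. Isogenies are taken over $\Qbar$. The integer $N>1$ is squarefree, $r=\omega(N)$, and $\psi=\sum_{e\mid N}e$. Implied constants depend at most on $\varepsilon>0$, whose value may change from line to line; we freely use $2^r\ll N^\varepsilon$. The symbol $\sum_v$ denotes a sum over the places of a sufficiently large number field $L$, with weights $[L_v:\Q_v]/[L:\Q]$, and $|\cdot|_v$ extends the usual absolute value of $\Q_v$. We write $a^+=\max(a,0)$.

\section{Elliptic $k$-curves and the curve $X_0^*(N)$}

Let $W=\{w_e\}_{e\mid N}$ be the group of Atkin--Lehner involutions of $X_0(N)$. We also write $w_e$ for any integral matrix $\smat{ea}{b}{Nc}{ed}$ of determinant $e$. These matrices define a discrete subgroup $\Gamma$ of $\mathrm{PSL}_2(\R)$. Put $X=X_0^*(N)=X_0(N)/W$. This curve has a single cusp $\infty$, with local parameter $q=\exp(2\pi iz)$. Let $Y=X\smallsetminus\{\infty\}$ and let $J$ be the Jacobian of $X$.

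\subsection{Preliminary results on $k$-curves}\label{section: kcurves}
Let $E$ be a $k$-curve without CM. Sending $\sigma$ to the degree of any isogeny ${}^\sigma\!E\to E$ defines a homomorphism
$$
\deg\colon G_k\longrightarrow \Q^*/(\Q^*)^2
$$
with finite image, which depends only on the isogeny class of $E$. The degree $N_k(E)$ is the product of the primes that occur with odd exponent in some element of the image. Since $k_E\subseteq k$, it divides $N_E$.

\begin{theorem}[Elkies \cite{Elk04}]\label{theorem: elkies}
For $N=N_k(E)$, there is a point $(E_0,C)$ of $X_0(N)$, with $E_0$ isogenous to $E$, whose image in $X_0^*(N)$ is $k$-rational.
\end{theorem}

If $\sigma\in G_k$ sends $(E_0,C)$ to $w_e(E_0,C)$, then $\deg(\sigma)=e$. Hence $E_0$ has a model over the polyquadratic extension cut out by $\deg$, whose degree is at most $2^{\omega(N)}$.

\subsection{Hecke correspondences}\label{section: hecke}
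By Atkin--Lehner theory \cite{AL70}, the space $S_2(\Gamma)$ has a basis $\mathcal B$ consisting of the forms
\begin{equation}\label{eq: basis}
\varphi(z)=\sum_{e\mid N/M}e\,f(ez)=\sum_{n\geq1}a_n(\varphi)q^n,
\end{equation}
where $f$ runs over the newforms of level $M\mid N$ all of whose Atkin--Lehner eigenvalues are $+1$. We need effective correspondences with eigenvalues $a_n(\varphi)$ for \emph{every} $n$.

Let $R$ be the ring of integral $2\times 2$ matrices with lower left entry divisible by $N$, and let $R_n$ be its set of elements of determinant $n$. Define
$$
T(n)z=\sum_{\gamma\in\Gamma_0(N)\backslash R_n}\gamma z .
$$
The set $R_n$ is stable under taking adjugates and under conjugation by the $w_e$. So $T(n)$ defines a symmetric correspondence on $X$, which preserves the cusp. For $n$ prime to $N$ it is the usual Hecke correspondence. Its degree is multiplicative in $n$. At $p^j$ it equals $\sigma_1(p^j)$ if $p\nmid N$, and $2\sigma_1(p^j)-1$ if $p\mid N$. Hence $\deg T(n)\ll n^{1+\varepsilon}$.

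\begin{lemma}\label{lemma: eigen}
For all $\varphi\in\mathcal B$ and $n\geq1$, one has $\varphi|T(n)=a_n(\varphi)\varphi$.
\end{lemma}

\begin{proof}
The operator $T(n)$ commutes with $T(\ell)$ for primes $\ell\nmid nN$, and the latter separate the elements of $\mathcal B$. So $\varphi$ is an eigenvector, and it suffices to compute the coefficient of $q$ in $\varphi|T(n)$. The matrices in $R_n$ whose first column has greatest common divisor $c$ form a set stable under right multiplication by $\smat1{1/c}01$. They therefore contribute a series in $q^c$. Those with $c=1$ are represented by $\smat1b0n$ with $b$ modulo $n$, and contribute $\sum_ja_{nj}(\varphi)q^j$.
\end{proof}

\begin{lemma}\label{lemma: orbit}
Let $x\in Y(\Qbar)$ be a point without CM.
\begin{enumerate}[i)]
\item To each $y\in Y(\Qbar)$ isogenous to $x$ one can attach an integer $\nu_x(y)\geq 1$, equal to $1$ if and only if $y=x$, such that
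$$
T(n)x=\sum_y\#\{(e,u): e\mid N,\ u\geq1,\ eu^2\nu_x(y)=n\}\cdot y\qquad\text{for all }n .
$$
\item If $p\nmid N$ is prime and $x'$ occurs in $T(p)x$, then $\nu_{x'}(y)=p^{\pm1}\nu_x(y)$ for all such $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $x$ to a point $z$ of the upper half plane. Its stabilizer in $\GL_2^+(\Q)$ consists of scalars. Among the $\gamma\in R$ such that $\gamma z$ lifts $y$, choose $\gamma_y$ of least positive determinant, and put $\nu_x(y)=\det\gamma_y$. Modulo $\Gamma_0(N)$, the elements of $\GL_2^+(\Q)$ taking $z$ to a lift of $y$ are the $uw_e\gamma_y$ with $u\in\Q_{>0}$ and $e\mid N$, and these are pairwise distinct. We must show that $uw_e\gamma_y\in R$ forces $u\in\Z$.

Put $R_{(p)}=R\otimes\Z_p$. If $p\nmid N$, minimality gives $\gamma_y\notin pR_{(p)}$, so $v_p(u)\geq0$. If $p\mid N$, minimality gives $\gamma_y\notin w_pR_{(p)}$. Up to a unit of $R_{(p)}$, the matrix $uw_e$ is the power of $w_p$ with exponent $2v_p(u)+v_p(e)$. This exponent must then be nonnegative, and again $v_p(u)\geq 0$. This proves i).

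It also shows that $\nu_x(y)$ can be computed locally. At $p\nmid N$, its valuation is the distance between two vertices of the tree of $\mathrm{PGL}_2(\Q_p)$. Replacing $x$ by $x'$ moves one of these vertices to a neighbour and changes nothing at the other primes, which proves ii).
\end{proof}

We put $\nu_x(y)=\infty$ if $y$ is not isogenous to $x$.

\subsection{Central values}
Let $\chi$ be a primitive character of conductor $m$, with Gauss sum $\tau(\chi)$, and let $Q$ be the largest divisor of $N$ prime to $m$. Set
\begin{equation}\label{eq: root}
U_0=\frac{m\sqrt Q}{2\pi},\qquad \xi=-\chi(-Q)\frac{\tau(\chi)}{\tau(\overline\chi)} .
\end{equation}
For a cusp form $\varphi$, write $L(\varphi,\chi,s)=\sum_n a_n(\varphi)\chi(n)n^{-s}$.

\begin{lemma}\label{lemma: identities}
For $\varphi\in\mathcal B$ and $V>0$, one has
\begin{gather}
\sum_{n\geq1}a_n(\varphi)\Big(\exp(-2\pi n/V)+\frac{V^2}{N}\exp(-2\pi nV/N)\Big)=0,\label{eq: fricke}\\
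L(\varphi,\chi,1)=\sum_{n\geq1}\big(\chi(n)+\xi\overline\chi(n)\big)\frac{a_n(\varphi)}{n}\exp(-n/U_0).\label{eq: afe}
\end{gather}
\end{lemma}

\begin{proof}
The invariance of $\varphi(z)dz$ under $z\mapsto-1/(Nz)$ gives $\varphi(i/V)=-(V^2/N)\varphi(iV/N)$, which is \eqref{eq: fricke}.

For $a$ prime to $m$, choose $a'$ and $b$ with $Qaa'+mb=-1$. Then $\smat{Qa}{b}{Qm}{-Qa'}$ is a matrix $w_Q$, and it takes $a'/m+iy$ to $a/m+i/(Qm^2y)$. If $\Phi=\sum_n a_n(\varphi)q^n/n$, the difference of the values of $\Phi$ at these two points is thus independent of $y$. Comparing $y\to\infty$ with $y=y_0=1/(m\sqrt Q)$, we find
$$
\lim_{y\to0}\Phi(a/m+iy)=\Phi(a/m+iy_0)-\Phi(a'/m+iy_0).
$$
Multiplying by $\overline\chi(a)=\chi(-Qa')$ and summing over $a$ modulo $m$ gives \eqref{eq: afe}.
\end{proof}

By Lemma~\ref{lemma: eigen}, every $D\in J(\Qbar)\otimes\C$ decomposes as $\sum_{\varphi\in\mathcal B}D_\varphi$, with $T(n)D_\varphi=a_n(\varphi)D_\varphi$.

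\begin{proposition}\label{proposition: kato}
If $G_\Q$ acts on $D$ through $\chi$ and $D_\varphi\neq0$, then $L(\varphi,\chi,1)=0$.
\end{proposition}

\begin{proof}
Let $f$ be as in \eqref{eq: basis}, and let $A_f$ be its abelian variety. Kato \cite[Thm.~14.2]{Kat04} proved that if $L(f,\chi,1)\neq0$, then $A_f(\Qbar)\otimes\C$ has no nonzero vector on which the Hecke operators act as on $f$ and $G_\Q$ acts through $\chi$. (As $f$ has real coefficients, it does not matter whether one uses $\chi$ or $\overline\chi$ here.) Hence $L(f,\chi,1)=0$, and $L(\varphi,\chi,1)=L(f,\chi,1)\sum_{e\mid N/M}\chi(e)=0$.
\end{proof}

\section{Heights on $X_0^*(N)$}\label{section: heights}

For $x,y\in Y(\Qbar)$, let $\pair xy$ be the N\'eron--Tate pairing of the classes of $x-\infty$ and $y-\infty$, and put $\hh(x)=\pair xx$. We normalize it to be minus the arithmetic intersection pairing, so that it is positive definite on $J(\Qbar)\otimes\R$. The $T(n)$ are self-adjoint for it. Functions of points are extended additively to divisors.

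Put $j_e(z)=j(ez)$ and $\|\Delta\|(z)=(\operatorname{Im}z)^6|\Delta(z)|$; the latter function is everywhere smaller than $1/3$. Define functions on $Y$ by
$$
\lambda_v=\sum_{e\mid N}\log^+|j_e|_v\quad(v\text{ finite}),\qquad \lambda_v=-\sum_{e\mid N}\log\|\Delta\|(ez)\quad(v\text{ infinite}),
$$
and set $\Lambda(x)=\sum_v\lambda_v(x)$ and $h(x)=2^{-r}\Lambda(x)\geq1$. Up to an absolute additive constant, $h(x)$ is $12$ times the average stable Faltings height of the $2^r$ elliptic curves attached to $x$. An isogeny of degree $n$ changes the Faltings height by at most $\frac12\log n$. Therefore
\begin{equation}\label{eq: hecke height}
h(y)\leq h(x)+O(\log nN)\qquad\text{for $y$ in }T(n)x.
\end{equation}
The goal of this section is the following.

\begin{proposition}\label{proposition: heights}
Let $x,y\in Y(\Qbar)$.
\begin{enumerate}[i)]
\item If $x\neq y$, then $\pair xy^+\ll N^{-1+\varepsilon}(h(x)+h(y))$.
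\item One has $\hh(x)\ll h(x)+\log N$.
\item If $x$ has no CM, $[\Q(x):\Q]\leq N^{1/4}$, and $N$ exceeds an absolute constant, then $h(x)\ll N^\varepsilon[\Q(x):\Q]\,\hh(x)$.
\end{enumerate}
\end{proposition}

\subsection{Local decomposition of the pairing}
We first define a symmetric kernel $g_v(x,y)$ at each place.

\textbf{Finite places.} The model of $X_0(N)$ over $\Z$ constructed in \cite{DR73} is finite over the $j$-line and smooth away from $N$. Its fibre at $p\mid N$ has two components, which are exchanged by $w_p$ and meet at nodes of thickness at most $12$. Its cusps are disjoint sections, permuted simply transitively by $W$. Let $\mathcal X$ be its quotient by $W$. By \cite[Prop.~10.3.48]{Liu02}, $\mathcal X$ is semistable and smooth away from $N$, and its nodes have thickness at most $12\cdot2^r$. All its fibres are geometrically irreducible, and its completion along the cusp is given by $\Z[[q]]$.

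After base change to the ring of integers of $L_v$, sections of $\mathcal X$ are $\Q$-Cartier divisors. For $x\neq y$, let $g_v(x,y)$ be the intersection number of the corresponding sections, multiplied by $-\log|\pi|_v$ for a uniformizer $\pi$. Then
\begin{equation}\label{eq: finite}
g_v(x,y)\geq0,\qquad g_v(x,\infty)=\lambda_v(x)/\psi .
\end{equation}
The second formula holds because the polar divisors of the $j_e$ on $X_0(N)$ add up to $\psi$ times the sum of the cusps. Since the fibres are irreducible, no vertical correction is needed, and $g_v$ computes N\'eron's local pairing on divisors of degree zero.

\textbf{Infinite places.} Let $\rho$ denote hyperbolic distance. For $x\in Y(\C)$, let $I(x)$ be the largest imaginary part of a lift $z$ of $x$. The term $e=N$ in the definition of $\lambda_v$ shows that
\begin{equation}\label{eq: I}
I(x)\ll\lambda_v(x)/N .
\end{equation}
The square of the trace of any element of $\Gamma$ is an integer. Thus elliptic elements have order $2$, $3$, $4$, or $6$, and hyperbolic elements have translation length bounded below. By the Margulis lemma, there is an absolute $\rho_0>0$ such that the $\gamma\in\Gamma$ with $\rho(z,\gamma z)<\rho_0$ generate a cyclic group that is finite or parabolic. There are $O(1+I(x))$ such $\gamma$, and a comparison of areas gives
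\begin{equation}\label{eq: count}
\#\{\gamma\in\Gamma:\rho(z,\gamma z)\leq a\}\ll(1+I(x))\exp(a)\qquad(a\geq0).
\end{equation}

Let $k_s(\rho)>0$ be the heat kernel of the upper half plane at time $s$. It satisfies
\begin{equation}\label{eq: heat}
k_1(\rho)\ll\exp(-2\rho),\qquad 2\pi\int_0^1k_s(\rho)\,ds=\log^+(1/\rho)+O(\exp(-2\rho)).
\end{equation}
For points $x,y$ with lifts $z,z'$, put $K_s(x,y)=\sum_{\gamma\in\Gamma}k_s(\rho(z,\gamma z'))$. Then $K_1(x,x)\ll1+I(x)$ by \eqref{eq: count}. The area of $Y(\C)$ is $\vol=\pi\psi/(3\cdot2^r)\gg N^{1-\varepsilon}$. By Selberg's theorem, the spectrum of the Laplacian on functions of mean zero lies in $[3/16,\infty)$. The semigroup property and the Cauchy--Schwarz inequality then give, for $s\geq1$,
\begin{equation}\label{eq: gap}
|K_s(x,y)-1/\vol|\ll\exp(-3s/16)\sqrt{(1+I(x))(1+I(y))}.
\end{equation}
We take for $g_v$ the automorphic Green function (compare \cite{Bru14}),
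$$
g_v(x,y)=2\pi\int_0^\infty\big(K_s(x,y)-1/\vol\big)\,ds .
$$
It has mean zero in $x$, a logarithmic pole at $x=y$, and hyperbolic Laplacian $2\pi/\vol$ elsewhere. For fixed $y$, it is $o(I(x))$ at the cusp. The function $\lambda_v/\psi$ has the same Laplacian and is asymptotic to $-\log|q|$ at the cusp. So $g_v(\cdot,y)-\lambda_v/\psi$ is a harmonic Green function for the divisor $y-\infty$. Finally, using $K_s\geq0$ for $s\leq6\log N$ and \eqref{eq: gap} for larger $s$, we obtain
\begin{equation}\label{eq: infinite}
g_v(x,y)\geq-O\big(N^{-1+\varepsilon}(1+I(x)+I(y))\big).
\end{equation}

\textbf{The global pairing.} Given a local parameter $t$ at $x$ defined over $\Qbar$, put
$$
g_v(x,x)=\lim_{y\to x}\big(g_v(x,y)+\log|t(y)|_v\big).
$$
For all $x,y\in Y(\Qbar)$, let $G(x,y)=\sum_vg_v(x,y)$. By the product formula, $G(x,x)$ does not depend on $t$.

\begin{lemma}\label{lemma: global}
There is a constant $c_N\ll N^{-1+\varepsilon}$ such that, for all $x,y\in Y(\Qbar)$,
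$$
\pair xy=\frac{\Lambda(x)+\Lambda(y)}{\psi}-G(x,y)+c_N .
$$
\end{lemma}

\begin{proof}
Apply N\'eron's decomposition of the height pairing to the divisors $x-x'$ and $y-\infty$ (see \cite{Gro86}, and \S5 there for divisors with common support). It shows that $\pair xy+G(x,y)-(\Lambda(x)+\Lambda(y))/\psi$ is independent of $x$. By symmetry, it is a constant $c_N$.

The function $\theta=\prod_{e\mid N}j_e$ on $X$ has divisor $H-\psi\cdot\infty$, with $H$ effective. It has no vertical zeros or poles on $\mathcal X$, because its $q$-expansion is integral with leading coefficient $1$. So $-\log|\theta|_v+\lambda_v-g_v(\cdot,H)$ vanishes for finite $v$. For infinite $v$ this function is harmonic on $X(\C)$, hence equal to its mean. That mean is $2^r$ times the mean of $-\log(|j|\,\|\Delta\|)$ at level one. Summing over $v$, we get $G(x,H)=\Lambda(x)+O(2^r)$ for $x$ outside $H$. Therefore
$$
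0=\pair xH=\Lambda(H)/\psi+\psi c_N+O(2^r).
$$
At each point $y$ of $H$ some $j_e$ vanishes, so that $\Lambda(y)\ll2^r\log N$. The bound on $c_N$ follows.
\end{proof}

\begin{proof}[Proof of i) of Proposition~\ref{proposition: heights}]
Combine Lemma~\ref{lemma: global} with \eqref{eq: finite}, \eqref{eq: infinite}, and \eqref{eq: I}.
\end{proof}

\subsection{The height of a point}
Let $b_x$ be the order of the stabilizer in $\Gamma$ of a lift of $x$. Let $\mathcal E$ be the reduced divisor of elliptic points, that is, of points $P$ with $b_P>1$.

\begin{lemma}\label{lemma: elliptic}
One has $\deg\mathcal E\leq h(\mathcal E)\ll N^{1/2+\varepsilon}$.
\end{lemma}

\begin{proof}
An elliptic matrix $w_e$ has trace $ea$ with $a\in\Z$, and discriminant $e^2a^2-4e<0$. This leaves $O(2^r)$ discriminants $\mathfrak d$, all with $|\mathfrak d|\leq4N$ and none divisible by the square of an odd prime. The fixed point of the matrix is a pair $(E',C)$, where $E'$ has an endomorphism of discriminant $\mathfrak d$ preserving $C$. For given $E'$ and $\mathfrak d$ there are $O(2^r)$ choices of $C$, since the endomorphism is not a scalar modulo any odd prime.

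The curves $E'$ correspond to the reduced binary forms $(a_1,a_2,a_3)$ of discriminant $\mathfrak d$. Their $j$-invariants are algebraic integers, so the sum of their Weil heights is $\ll\sum\sqrt{|\mathfrak d|}/a_1\ll N^{1/2+\varepsilon}$. The same bound holds for their number. It remains to note that $h(P)$ is at most a constant times the sum of $\log N$ and the Weil height of $j(E')$.
\end{proof}

\begin{proof}[Proof of ii) and iii) of Proposition~\ref{proposition: heights}]
Put $\kappa=6\cdot2^r$. The forms $e^6\Delta(ez)$ are permuted by $W$, so
$$
\eta=\prod_{e\mid N}\Delta(ez)\cdot(dq/q)^{\kappa}
$$
is a $\kappa$-differential on $X$. Its divisor is $(\psi-\kappa)\infty-\kappa\sum_P(1-1/b_P)P$. Its $q$-expansion shows that, as a section of $\omega_{\mathcal X/\Z}^{\kappa}$, it has no vertical zeros or poles. Choose the parameter $t$ at $x$ so that the leading term of $\eta$ is $t^{-\kappa(1-1/b_x)}(dt)^\kappa$.

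Let $v$ lie over a prime $p$, and let $\|\cdot\|_v$ be the metric defined by $\omega_{\mathcal X/\Z}$. On the minimal resolution of $\mathcal X$ over the integers of $L_v$, one sees that $g_v(x,x)=\log\|dt\|_v+r_v$, where $r_v$ is the contribution of the exceptional curves. It vanishes unless $x$ reduces to a node, and then it lies between $0$ and $\log p$ times the thickness of that node on $\mathcal X$. So the $r_v$ are nonnegative, with sum $O(N^\varepsilon)$. Letting $y\to x$ in the equality $-\log\|\eta(y)\|_v=g_v(y,\operatorname{div}\eta)$, we obtain
\begin{equation}\label{eq: adj finite}
\frac{g_v(x,x)}{b_x}=-\Big(\frac1\kappa-\frac1\psi\Big)\lambda_v(x)+\sum_{P\neq x}\Big(1-\frac1{b_P}\Big)g_v(x,P)+r_v .
\end{equation}

Let $v$ be infinite. The hyperbolic norm of $\eta$ satisfies $\log\|\eta\|=-\lambda_v+O(\kappa\log N)$. Moreover, $b_xt^{1/b_x}$ is a coordinate on the upper half plane near a lift $z$ of $x$, and the $\kappa$th power of its differential equals $\eta$ at $z$. Hence
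\begin{equation}\label{eq: adj infinite}
\frac{g_v(x,x)}{b_x}=-\frac{\lambda_v(x)}\kappa+r_v+O(\log N),\qquad r_v=\lim_{y\to x}\Big(\frac{g_v(x,y)}{b_x}+\log\rho(x,y)\Big).
\end{equation}
Splitting the integral defining $g_v$ at $s=1$ and using \eqref{eq: count}--\eqref{eq: gap}, we find
\begin{equation}\label{eq: rv}
r_v=\frac1{b_x}\sum_{\gamma z\neq z}\log^+\frac1{\rho(z,\gamma z)}+O(1+I(x)).
\end{equation}

Now discard the nonnegative terms in \eqref{eq: adj finite} and \eqref{eq: rv}, and sum over $v$. As $\Lambda(x)/\kappa=h(x)/6$, this gives $-G(x,x)\leq O(h(x)+\log N)$. Part ii) follows from Lemma~\ref{lemma: global}. Together with i) and Lemma~\ref{lemma: elliptic}, it implies
\begin{equation}\label{eq: hE}
\pair{\mathcal E}{\mathcal E}=\sum_P\hh(P)+\sum_{P\neq P'}\pair P{P'}\ll N^{1/2+\varepsilon}.
\end{equation}

Let $x$ be as in iii), so that $b_x=1$. We claim that for infinite $v$
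\begin{equation}\label{eq: rv upper}
r_v\leq g_v(x,\mathcal E)+O(1+I(x)).
\end{equation}
In \eqref{eq: rv}, only the $\gamma$ with $\rho(z,\gamma z)<\rho_0$ matter. If they are parabolic, they contribute $O(1+I(x))$. If they fix a lift of an elliptic point $P$, they contribute at most $b_P\log^+(1/\rho(x,P))+O(1)$. Elliptic points have $I(P)\leq1$, so this is at most $g_v(x,P)+O(1+I(x))$ by \eqref{eq: heat} and \eqref{eq: gap}. In either case, the remaining elliptic points contribute at least $-O(1+I(x))$ to $g_v(x,\mathcal E)$, by \eqref{eq: infinite} and Lemma~\ref{lemma: elliptic}. This proves the claim.

Summing \eqref{eq: adj finite} and \eqref{eq: adj infinite}, and using \eqref{eq: rv upper} and \eqref{eq: I}, we get for large $N$
$$
G(x,x)\leq-h(x)/7+G(x,\mathcal E)+O(N^\varepsilon).
$$
By Lemmas~\ref{lemma: global} and~\ref{lemma: elliptic}, we have $G(x,\mathcal E)=-\pair x{\mathcal E}+O(N^{-1/2+\varepsilon}h(x))$. Thus
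\begin{equation}\label{eq: lower}
\hh(x)+|\pair x{\mathcal E}|\geq h(x)/8-O(N^\varepsilon).
\end{equation}

Finally we use the isogeny theorem of Gaudron and R\'emond \cite[Thm.~1.4]{GR14}: two isogenous elliptic curves over a number field of degree $n$, one of which has Faltings height $h_F$, are linked by an isogeny of degree $\ll n^2(\max(1,h_F)+\log n)^2$. A lift $(E',C)$ of $x$ is defined over a field of degree at most $2^r[\Q(x):\Q]$. Since $E'$ has no CM, every isogeny $E'\to E'/C$ has degree at least $N$. Hence
$$
h(x)\gg N^{1/2-\varepsilon}/[\Q(x):\Q].
$$
In particular, the error term in \eqref{eq: lower} can be absorbed. By \eqref{eq: hE} and the Cauchy--Schwarz inequality, we conclude that
$$
\hh(x)\gg\min\big(h(x),\,h(x)^2N^{-1/2-\varepsilon}\big)\gg N^{-\varepsilon}h(x)/[\Q(x):\Q]. \qedhere
$$
\end{proof}

\section{Boundedness of the degree}\label{section: bounded}

Theorem~\ref{theorem: main} will be deduced in \S\ref{section: applications} from the next statement.

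\begin{theorem}\label{theorem: technical}
There are absolute constants $\delta>0$ and $N_1$ with the following property. Let $E/\Qbar$ be an elliptic curve without CM, put $d=[k_E:\Q]$, and let $\chi\neq1$ be a primitive character of conductor $m$ that is trivial on $G_{k_E}$. Let $N$ be either $N_E$ or $N_E/p$ for a prime $p\mid N_E$, and let $Q$ be the largest divisor of $N$ prime to $m$. If $\chi^2\neq1$ or $\chi(-Q)=-1$, then $N\leq\max(N_1,(dm)^{1/\delta})$.
\end{theorem}

We assume that $dm\leq N^\delta$, with $\delta$ small and $N$ large in terms of $\delta$, and we seek a contradiction. We write $a\preceq b$ to mean $|a|\leq C_\delta N^{c\delta}b$, where $c$ is absolute and $C_\delta$ depends only on $\delta$. The earlier estimates are applied with $\varepsilon=\delta$.

\subsection{Heights along Hecke orbits}
Project the point of $X_0(N_E)$ given by Theorem~\ref{theorem: elkies} to a point $x_0$ of $X=X_0^*(N)$, and let $\Sigma$ be its $G_\Q$-orbit. Isogeny divides $\Sigma$ into $d$ classes, which we call \emph{blocks}; the block of $x_0$ is its $G_{k_E}$-orbit. If $N=N_E$, each block is a single point. If $N=N_E/p$, each block is a pair $\{x,x'\}$ with $x'$ in $T(p)x$.

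All the points of $\Sigma$ have the same N\'eron--Tate height, which we denote by $\hh$. By Proposition~\ref{proposition: heights} iii), we have $h(x)\preceq\hh$ for $x\in\Sigma$; in particular $\hh>0$.

Let $Z$ be either a point of $\Sigma$ or a block, viewed as a divisor. Put $\nu_Z=\min_{x\in Z}\nu_x$. Let $M_Z=N$ if $Z$ is a point, and $M_Z=Np$ if $Z$ is a pair, so that $M_Z=N_E$ for every block. Lemma~\ref{lemma: orbit} gives in both cases
\begin{equation}\label{eq: TZ}
T(n)Z=\sum_y\#\{(e,u): e\mid M_Z,\ u\geq1,\ eu^2\nu_Z(y)=n\}\cdot y .
\end{equation}
Let $x\in\Sigma$. For $y$ in $T(n)Z$, Proposition~\ref{proposition: heights} and \eqref{eq: hecke height} give
\begin{equation}\label{eq: one sided}
\pair xy\preceq\hh\log2n,\qquad\text{and}\qquad\pair xy^+\preceq N^{-1}\hh\log2n\quad\text{if }y\neq x .
\end{equation}
Let $\alpha(n)$ be the sum of $|\pair xy|$ over the points $y$ of $T(n)Z$, counted with multiplicity. We have the trivial bound $\alpha(n)\preceq n^2\hh$, so all the series below converge absolutely.

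\begin{proposition}\label{proposition: orbit}
With $x$ and $Z$ as above:
\begin{enumerate}[i)]
\item There is a $\beta\preceq N^{-1/8}$ such that
$$
\sum_{y\neq x,\ \nu_Z(y)\leq N^{1/4}}\frac{|\pair xy|}{\sqrt{\nu_Z(y)}}\leq\Big(\frac1{\sqrt{\nu_Z(x)}}+\beta\Big)\hh .
$$
\item For $1\leq V\leq N$, one has $\sum_{n\leq V}\alpha(n)\preceq(V^{1/2}+V^{3/2}N^{-1/2})\hh$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put
$$
S(a)=\sum_{e\mid M_Z}\sum_{u\geq1}\exp(-2\pi aeu^2/\sqrt N),\qquad S_0=\frac{N^{1/4}}{\sqrt8}\sum_{e\mid M_Z}\frac1{\sqrt e},
$$
and $S(\infty)=0$. Comparing the sum over $u$ with an integral gives
\begin{equation}\label{eq: S}
S_0a^{-1/2}-2^{r+1}\leq S(a)\leq S_0a^{-1/2}.
\end{equation}
The sequence $\pair x{T(n)Z}$ is a linear combination of the sequences $a_n(\varphi)$, so it satisfies \eqref{eq: fricke}. For $V=\sqrt N$, in view of \eqref{eq: TZ}, this says that $\sum_y\pair xyS(\nu_Z(y))=0$. Since $|a|=2a^+-a$, we deduce
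\begin{equation}\label{eq: key}
\sum_{y\neq x}|\pair xy|S(\nu_Z(y))=\hh\,S(\nu_Z(x))+2\sum_{y\neq x}\pair xy^+S(\nu_Z(y)).
\end{equation}
By \eqref{eq: one sided}, the last sum is
$$
\preceq N^{-1}\hh\sum_{n\geq1}n^{1+2\delta}\exp(-2\pi n/\sqrt N)\preceq\hh .
$$
Dividing \eqref{eq: key} by $S_0\gg N^{1/4}$ and using \eqref{eq: S} proves i).

For $a\leq\sqrt N$, the terms with $e=1$ show that $S(a)\gg N^{1/4}a^{-1/2}$. So \eqref{eq: key} also gives
\begin{equation}\label{eq: half}
\sum_{\nu_Z(y)\leq\sqrt N}|\pair xy|\,\nu_Z(y)^{-1/2}\preceq\hh .
\end{equation}
A point $y$ occurs at most $2^{r+1}(V/\nu_Z(y))^{1/2}$ times in $\sum_{n\leq V}T(n)Z$, and only if $\nu_Z(y)\leq V$. This proves ii) for $V\leq\sqrt N$.

For $\sqrt N\leq V\leq N$, let $w(n)>0$ be the coefficient of $a_n(\varphi)$ in \eqref{eq: fricke}. As before, $\sum_nw(n)\alpha(n)$ is twice the corresponding sum of positive parts. The occurrences of $y=x$ contribute
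$$
\preceq\Big(V^{1/2}+\frac{V^2}N\Big(\frac NV\Big)^{1/2}\Big)\hh .
$$
By \eqref{eq: one sided}, the other points contribute $\preceq N^{-1}\big(V^2+(V^2/N)(N/V)^2\big)\hh$. Both quantities are $\preceq V^{3/2}N^{-1/2}\hh$, and $w(n)\gg1$ for $n\leq V$.
\end{proof}

\subsection{Nonvanishing of a twisted average}
Since $\chi$ is trivial on $G_{k_E}$, the rule $c_{\sigma x_0}=\overline\chi(\sigma)$ defines a function on $\Sigma$. It takes a constant value $c_Z$ on each block $Z$. The group $G_\Q$ acts through $\chi$ on
$$
D=\sum_{x\in\Sigma}c_x(x-\infty)\in J(\Qbar)\otimes\C .
$$
Extend the height pairing to a Hermitian form, and put
$$
a(n)=\pair D{T(n)D}=\sum_{\varphi\in\mathcal B}\pair{D_\varphi}{D_\varphi}\,a_n(\varphi)\in\R,\qquad\Xi(U)=\sum_{n\geq1}\frac{\chi(n)a(n)}n\exp(-n/U).
$$
As $\#\Sigma\preceq1$, the bounds obtained for $\alpha(n)$ hold for $|a(n)|$ as well.

\begin{lemma}\label{lemma: Xi}
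There is a complex number $\Xi_*$ such that $\hh\preceq|\Xi_*|$ and
$$
\Xi(U)-\Xi_*\preceq N^{-1/8}\hh\qquad\text{for }N^{1/3}\leq U\leq N^{2/3}.
$$
\end{lemma}

\begin{proof}
Write $\nu=\nu_Z(y)$. By \eqref{eq: TZ},
$$
\Xi(U)=\sum_{x,Z}c_x\overline{c_Z}\sum_y\pair xy\frac{\chi(\nu)}\nu\sum_{e\mid N_E}\sum_{u\geq1}\frac{\chi(eu^2)}{eu^2}\exp(-\nu eu^2/U),
$$
where $x$ runs over $\Sigma$ and $Z$ over the blocks. For each $x$ and $Z$, the terms with $\nu>N^{1/4}$ contribute at most $\sum_{n>N^{1/4}}\alpha(n)n^{-1}\exp(-n/U)$. By Proposition~\ref{proposition: orbit} ii) on dyadic intervals, and the trivial bound for $n>N$, this is $\preceq(N^{-1/8}+(U/N)^{1/2})\hh$.

In the remaining terms, the sum over $e$ and $u$ equals $\Theta+O(2^r(\nu/U)^{1/2})$, where
$$
\Theta=\sum_{u\geq1}\frac{\chi(u)^2}{u^2}\cdot\prod_{\ell\mid N_E}\Big(1+\frac{\chi(\ell)}\ell\Big),\qquad|\Theta|\gg2^{-r}.
$$
By \eqref{eq: half}, these errors add up to $\preceq U^{-1/2}\hh$. So the required approximation holds with
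$$
\Xi_*=\Theta\sum_{x,Z}c_x\overline{c_Z}\,\Xi_{x,Z},\qquad\Xi_{x,Z}=\sum_{\nu\leq N^{1/4}}\pair xy\frac{\chi(\nu)}\nu .
$$

If $x\notin Z$, then $\nu_Z(x)=\infty$, and $\Xi_{x,Z}\preceq N^{-1/8}\hh$ by Proposition~\ref{proposition: orbit} i).

Suppose that $x\in Z$, so that $c_x\overline{c_Z}=1$. Put $b=0$ if $Z=\{x\}$, and $b=|\pair x{x'}|$ if $Z=\{x,x'\}$. In the second case $\nu_{x'}(x)=p\geq2$, so Proposition~\ref{proposition: orbit} i), applied to the point $x'$ in place of $Z$, gives $b\leq(2^{-1/2}+o(1))\hh$. Applied to $Z$ itself, it gives
$$
\sum_{2\leq\nu\leq N^{1/4}}|\pair xy|\,\nu^{-1/2}\leq(1+o(1))\hh-b .
$$
The points with $\nu=1$ are those of $Z$. Therefore
$$
\operatorname{Re}\Xi_{x,Z}\geq\hh-b-2^{-1/2}\big((1+o(1))\hh-b\big)\geq\big((1-2^{-1/2})^2-o(1)\big)\hh\geq\hh/20 .
$$
For $\delta$ small, the terms with $x\in Z$ dominate the others, and $|\Xi_*|\gg|\Theta|\hh$.
\end{proof}

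\begin{proof}[Proof of Theorem~\ref{theorem: technical}]
Let $U_0$ and $\xi$ be as in \eqref{eq: root}, so that $N^{1/2}\ll U_0\leq N^{1/2+\delta}$. By Proposition~\ref{proposition: kato}, the right hand side of \eqref{eq: afe} vanishes whenever $D_\varphi\neq0$. Summing with weights $\pair{D_\varphi}{D_\varphi}$ gives
\begin{equation}\label{eq: first}
\Xi(U_0)+\xi\,\overline{\Xi(U_0)}=0 .
\end{equation}
If $\chi$ is quadratic, then $\xi=-\chi(-Q)=1$ and $\Xi(U_0)$ is real. So $\Xi(U_0)=0$, contradicting Lemma~\ref{lemma: Xi}.

Suppose that $\chi^2\neq1$. Let $\ell\nmid N$ be a prime with $\ell\leq L_0=N^{1/10}$. This time we sum with weights $\pair{D_\varphi}{D_\varphi}a_\ell(\varphi)$, and use the relation $a_\ell a_n=a_{\ell n}+\ell a_{n/\ell}$. We obtain
\begin{equation}\label{eq: second}
\big|\chi(\ell)\,\Xi(U_0/\ell)+\xi\,\overline\chi(\ell)\,\overline{\Xi(U_0/\ell)}\big|\leq2\mathcal R_\ell,\qquad\mathcal R_\ell=\sum_{n\geq1}\frac{|a(\ell n)|}n\exp(-n/U_0).
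\end{equation}
By Proposition~\ref{proposition: orbit} ii),
\begin{align*}
\sum_{\ell\leq L_0}\mathcal R_\ell&\leq\sum_{n\geq1}\omega(n)|a(n)|\min(1,L_0/n)\exp(-n/(L_0U_0))\\
&\preceq\big(L_0^{1/2}+L_0(L_0U_0/N)^{1/2}\big)\hh\preceq N^{1/20}\hh .
\end{align*}
Fix an invertible class modulo $m$ on which $\chi^2\neq1$. By the quantitative form of Linnik's theorem \cite[Cor.~18.8]{IK04}, it contains $\gg L_0/(m^2\log L_0)$ primes up to $L_0$, provided that $L_0$ exceeds a fixed power of $m$. This is the case for $\delta$ small. Only $r$ primes divide $N$, so we may choose $\ell\nmid N$ in this class with $\mathcal R_\ell\preceq N^{-1/20}\hh$.

By Lemma~\ref{lemma: Xi}, relations \eqref{eq: first} and \eqref{eq: second} now read
$$
\Xi_*+\xi\,\overline{\Xi_*}\preceq N^{-1/20}\hh,\qquad\chi(\ell)^2\,\Xi_*+\xi\,\overline{\Xi_*}\preceq N^{-1/20}\hh .
$$
Since $|\chi(\ell)^2-1|\geq1/m$, subtraction gives $\hh\preceq|\Xi_*|\preceq N^{-1/20}\hh$. This is impossible if $\delta$ is a sufficiently small absolute constant and $N$ is large.
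\end{proof}

\subsection{The main theorem and its two applications}\label{section: applications}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
Let $\chi$ be a faithful character of $\Gal(F/\Q)$. Since $dm\geq2$, the bound in Theorem~\ref{theorem: technical} is at most $B_0=(dm)^{A_0}$ for an absolute $A_0$. We take $A=2A_0$. Part i) is the case $N=N_E$ of that theorem.

Suppose that $\chi$ is quadratic and that $N_E>B_0$. Let $Q$ be the largest divisor of $N_E$ prime to $m$. The case $N=N_E$ shows that $\chi(-Q)=1$. Hence the number of inert primes dividing $N_E$ is odd if $F$ is imaginary, and even if $F$ is real. For each such prime $p$ we have $\chi(-Q/p)=-1$, so the case $N=N_E/p$ gives $N_E/p\leq B_0$. This proves ii). If there are two such primes $p$ and $p'$, then $N_E\leq(N_E/p)(N_E/p')\leq B_0^2$. This proves iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary: field}]
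In both cases, $N_E$ is an integer not exceeding $(dm)^A$ multiplied by at most one prime. So $2^{\omega(N_E)}\ll_\varepsilon(dm)^\varepsilon$, and the first assertion follows from \S\ref{section: kcurves}. For the second, take the Weil restriction to $k_E$ of the resulting curve.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary: odd}]
Let $E$ be a $k$-curve without CM that is not a $\Q$-curve. Then $\Gal(k/k_E)$ is a proper subgroup of a nilpotent group, so it lies in a normal subgroup of prime index. Thus $k_E$ contains a cyclic extension of $\Q$ of odd prime degree. Theorem~\ref{theorem: main} i) bounds $N_E$, and hence $N_k(E)$, in terms of $k$. The assertion on isogeny classes follows from Theorem~\ref{theorem: elkies} and Faltings' theorem, applied to finitely many curves $X_0^*(N)$.

If instead $E$ is a $\Q$-curve, then $\deg(G_k)=\deg(G_\Q)$, because the latter is a $2$-group and $[k:\Q]$ is odd. So $N_k(E)=N_\Q(E)$, which gives the last assertion.
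\end{proof}

\begin{remark}\label{remark: limits}
If $\chi$ is trivial, or if it is quadratic with $\chi(-Q)=1$, then \eqref{eq: afe} shows that $L(\varphi,\chi,1)=0$ for every $\varphi\in\mathcal B$. Proposition~\ref{proposition: kato} then gives no information. This is why our method does not reach $\Q$-curves, and why it leaves the alternatives in parts ii) and iii) of Theorem~\ref{theorem: main}.
\end{remark}

\end{document}
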